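# The Largest Value of Side Information in Secondary Spectrum Markets of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a secondary spectrum market in which any number of primaries post prices for unused channels, and each may first pay for information about its competitors. It is known that a noisy sensor can raise payoffs when an exact one does not. We determine how large the gain can be over all sensing technologies. For symmetric primaries and random demand, the equilibrium payoffs fill an explicit interval $[V_0,V^*]$. The net payoff $U$ and the spending $\sigma$ on information always satisfy $Ue^{\sigma/U}\le V^*$, which is tight as demand grows. With $n$ independently available channels, a surplus much larger than $n^{1/2}$ makes the market competitive without side information. With side information the threshold becomes $n^{2/3}$, and we find the exact limiting payoff. Sensors that err rarely and independently attain this limit in every symmetric equilibrium. Finally, when channel qualities are private and continuously distributed, the largest gain is of order $\sqrt{\log n/n}$, and we find its constant.

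## I. Introduction

In a secondary spectrum market, license holders (*primaries*) lease idle channels to unlicensed users (*secondaries*), who buy the cheapest ones. The best price for a primary depends on how many competitors have a channel to sell. Spectrum sensors and third-party operators offer estimates of this competitors' channel state information (C-CSI).

Ghosh, Sarkar and Berry [1] asked what such estimates are worth. For two symmetric primaries, they showed that an exact sensor leaves payoffs unchanged at every acquisition cost, whereas a noisy binary sensor can increase them. For more primaries, they proved the first statement and studied partial information numerically. A regulator, however, rarely knows which sensors are in use. It needs to know how high prices can be under *any* technology, and how much competition suffices to keep them low.

The difficulty is that the equilibrium depends on what each primary believes about the others' estimates, and it can seldom be computed. We therefore derive bounds that hold in every Nash equilibrium (NE), and then design sensors that reach them.

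*Basic Model:* We allow any number of primaries, correlated availabilities, random demand and any menu of costly sensors (Section III). Let $F$ be the distribution of the fraction of available channels left unsold. The equilibrium payoffs range exactly from $F(0)$ to the geometric mean of $F$. We also bound how the gain can be shared with a seller of information, which never collects more than $1/e$ of the largest payoff.

*Impact of the Number of Primaries:* Suppose that $n$ channels are independently available with probability (w.p.) $q$, and that expected supply exceeds demand by $\kappa n^{2/3}$ (Section IV). With exact information or with none, the payoff tends to zero. With the best side information it tends to $\exp(-\kappa^3/(6q^2(1-q)))$ times the monopoly payoff.

*Impact of Independent Estimation Errors:* Such prices require neither coordinated errors nor a favorable choice among symmetric equilibria (Section V). They arise in every symmetric NE when each primary counts the available channels and, independently of the others, occasionally undercounts.

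*Impact of Unequal Channel Qualities:* When qualities are private and continuously distributed, no side information prevents convergence to competition. We find the exact worst-case rate, including the constant (Section VI).

*Related Literature:* Spectrum pricing without C-CSI is studied in [2]. Noisy signals about a rival in two-bidder first-price auctions are studied in [3], [4].

The closest work is that of Bergemann, Brooks and Morris [5], who give the tight bound on prices for one buyer and free information. With one secondary and no costs, our Theorem 1 reduces to their bound on the expected price. Their extremal signals are correlated even given the state, and they establish the bound in one equilibrium. We borrow two of their ideas: a deviation that caps all prices (see also [6], [7]), and giving a loser the report of a winner in a more favorable state. To our knowledge, the cost frontier, the $n^{2/3}$ law and the guarantee for independent sensors are new. Our fixed-price deviation is the constraint of coarse equilibrium [7], [8], and the induction in Section V resembles the contagion argument of [9].

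Private qualities make the market a pay-as-bid auction in which bidders know their own values. Under arbitrary side information, the minimum revenue is known for two-point value distributions [10], [6]. We know of no earlier sharp result for a continuum of values. Large pay-as-bid auctions without side information are studied in [11], [12].

## II. System Model

### A. Basic Model

There are $n\ge2$ primaries with one channel each. A random number $K$ of the channels are available, and $M\ge1$ secondaries want one channel each. The joint law of $(K,M)$ is arbitrary. Given $(K,M)$, all sets of $K$ primaries are equally likely to be the available ones.

We normalize the transaction cost to $0$ and the secondaries' valuation to $1$. Available primaries simultaneously post prices in $[0,1]$. The $\min\{K,M\}$ cheapest channels sell at their posted prices, with ties broken uniformly.

Let $\hat{\mathbb P}(B)=\mathbb E[K\mathbf 1_B]/\mathbb E[K]$. This is the law of $(K,M)$ as seen by an available primary. Let $Z=(1-M/K)^+$ be the unsold fraction, and define
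$$F(z)=\hat{\mathbb P}(Z\le z),\qquad V_0=F(0),\qquad V^*=\exp\int_0^1\log F(z)\,dz. \tag{1}$$
We assume $V_0>0$. It is the payoff in the standard equilibria with no information and with complete information [1], [2].

### B. Strategy and Payoff of a Primary

A *technology* gives each primary a finite menu of sensing actions. Each action has a nonnegative cost and produces a report. One action is free and reports nothing. The joint law of all reports and the market state is arbitrary and commonly known.

An available primary chooses an action, sees its report and posts a price. It may randomize at both stages. Its choice of action is unobserved and does not affect the others' reports. Its payoff is its revenue minus its sensing cost.

### C. Solution Concept

We use Bayesian NE. We write $U$ for the primaries' total expected payoff and $\sigma$ for their total expected sensing cost, both divided by $\mathbb E[K]$.

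## III. Results of the Basic Model

### A. Goals

Reports let a primary charge more when supply is scarce, but they also let its competitors undercut it. Moreover, a primary buys a report only if it cannot do as well without one. We seek the pairs $(U,\sigma)$ that are compatible with both considerations.

### B. Main Result

**Theorem 1.**

*(a) Every NE of every technology satisfies*
$$U\ge V_0,\qquad Ue^{\sigma/U}\le V^*. \tag{2}$$

*(b) Every $U\in[V_0,V^*]$ is the payoff in an NE with a free sensor.*

*(c) Suppose that $M\ge m\ge2$ always. Let $U$ and $\sigma\ge0$ satisfy (2), and put $s=(\sigma-U/(m-1))^+$. There is a sensor of cost $s$, and an NE in which every available primary buys it and earns $U+\sigma-s$.*

*Discussion:* By (b), the set of equilibrium payoffs is exactly $[V_0,V^*]$. By (c), the region (2) is accurate to within $1/(m-1)$ in each coordinate. A seller of C-CSI collects at most $U\log(V^*/U)\le V^*/e$ per available primary. When $V_0\le V^*/e$, it can come within $1/(m-1)$ of this amount. In the duopoly of [1], $V_0=1-q$ and $V^*=\sqrt{1-q}$.

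### C. Can side information raise the payoff above $V^*$?

*Proof of Theorem 1(a).* The price $1$ sells whenever $K\le M$, so $U\ge V_0$. We examine two deviations (Step i), obtain a differential inequality (Step ii), and solve it (Step iii).

*Step i:* Let $L=\min\{K,M\}$, and let $\nu(x)$ count the posted prices that are at most $x$. Let $P$ be the price of a uniformly chosen sale. Then $U+\sigma=\hat{\mathbb E}[(1-Z)P]$.

Suppose that one primary senses as before but lowers its price to $x$ whenever it would have posted more. It forfeits its sales above $x$. The lowered price sells if $\nu(x)<M$. Summing the equilibrium conditions over primaries gives
$$x\,\mathbb E[(K-\nu(x))\mathbf 1\{\nu(x)<M\}]\le \mathbb E[K]\;\hat{\mathbb E}[(1-Z)P;\,P>x].$$
We have $(K-\nu)\mathbf 1\{\nu<M\}\ge K(L-\nu)^+/L$, and $(L-\nu(x))^+/L$ is the conditional probability that $P>x$. So the left side is at least $x\,\mathbb E[K]\,\hat{\mathbb P}(P>x)$.

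A primary can also post $x$ without sensing, and then it sells whenever $P>x$. Combining the two deviations and taking limits from the left,
$$x\,\hat{\mathbb P}(P\ge x)\le\min\{\hat{\mathbb E}[(1-Z)P;\,P\ge x],\ U\},\qquad 0<x\le1. \tag{3}$$

*Step ii:* Write $P=p(\rho)$, where $p$ is nonincreasing and $\rho$ is uniform on $(0,1)$ under $\hat{\mathbb P}$. Put $r(u)=\hat{\mathbb E}[(1-Z)P;\,\rho\le u]$. Then $0<r(u)\le u$ and $r(1)=U+\sigma$.

Let $x=p(u)>0$ and $u'=\hat{\mathbb P}(P\ge x)\ge u$. Since $p=x$ on $(u,u')$, we have $r(u')-r(u)\le x(u'-u)$. Thus (3) gives $up(u)\le\min\{r(u),U\}$, which also holds when $p(u)=0$. Hence, almost everywhere,
$$r'(u)\le\hat{\mathbb E}[1-Z\mid\rho=u]\,\frac{\min\{r(u),U\}}{u}. \tag{4}$$

*Step iii:* Define $\Psi(y)=\log y$ for $y\le U$ and $\Psi(y)=\log U+(y-U)/U$ for $y\ge U$. Then $\Psi'(y)=1/\min\{y,U\}$. Multiply (4) by $\Psi'(r(u))$ and integrate from $u_0<U$ to $1$. Using $\Psi(r(u_0))\le\log u_0$ and letting $u_0\downarrow0$,
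$$\log U+\sigma/U\le-\hat{\mathbb E}[Z/\rho].$$
Among events of probability $1-F(z)$, the integral of $1/\rho$ is smallest on $\{\rho>F(z)\}$. Therefore
$$\hat{\mathbb E}[Z/\rho]=\int_0^1\hat{\mathbb E}[1/\rho;\,Z>z]\,dz\ge-\int_0^1\log F(z)\,dz,$$
which proves (2). ∎

The last inequality is an equality when $Z$ is nondecreasing in $\rho$. So, if $z(u)$ denotes the nondecreasing quantile function of $Z$ under $\hat{\mathbb P}$,
$$-\log V^*=\int_0^1\frac{z(u)}{u}\,du. \tag{5}$$

### D. Does there exist a sensor that attains the bound?

*Proof of Theorem 1(b) and (c).* Fix $(U,\sigma)$ satisfying (2). We build a sensor (Step i), rule out higher prices (Step ii) and lower prices (Step iii), and check the purchase decision (Step iv).

*Step i:* Put $g=1-z$. Let $r(u)=u$ on $[0,V_0]$, and extend $r$ by $r'=g\min\{r,U\}/u$. By (5), $\Psi(r(1))=\log V^*\ge\Psi(U+\sigma)$. Hence $r(u_1)=U+\sigma$ for some $u_1\in[V_0,1]$. On $(0,u_1]$ define
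$$p(u)=\frac{\min\{r(u),U\}}u,\qquad d(u)=\begin{cases}r(u),&r(u)<U,\\ z(u)U,&r(u)\ge U,\end{cases}$$
and let $p(u)=0$ for $u>u_1$. The function $p$ equals $1$ on $(0,V_0]$, and is continuous and strictly decreasing on $[V_0,u_1]$. Also $d\le r$, and almost everywhere on $(0,u_1)$,
$$r'=gp,\qquad (1/p)'=z/d. \tag{6}$$

Given $Z$, the sensor draws $\rho$ uniformly from $(F(Z-),F(Z)]$. Under $\hat{\mathbb P}$, $\rho$ is uniform and $Z=z(\rho)$.

- If $\rho\le V_0$ or $\rho>u_1$, the sensor reports $\rho$ to everyone, and we call all available primaries *winners*.
- Otherwise it reports $\rho$ to $M$ uniformly chosen winners. The other $K-M$ primaries are *losers*. They receive independent reports $t$ with density $r'(t)/d(\rho)$ on $\{t: r(\rho)-d(\rho)<r(t)<r(\rho)\}$.

Roles are not disclosed. A primary with report $t$ posts $p(t)$. When $\rho\le u_1$, exactly the winners sell, so revenue per available primary is $r(u_1)=U+\sigma$. A report above $u_1$ means that at least $M$ competitors post $0$, so no deviation helps.

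*Step ii:* Let $V_0\le u<\rho\le u_1$. We claim that a winner who posts $p(u)$ sells w.p. at most
$$(p(\rho)/p(u))^M. \tag{7}$$
The other $M-1$ winners are cheaper, so it sells only if every loser's report is at most $u$. For each loser this has probability $h(u)^+/h(\rho)$, where $h(w)=d(\rho)-r(\rho)+r(w)$.

Assume $h(u)>0$, and let $u<w<\rho$. Then $h(w)\le\min\{r(w),d(\rho)\}$. Use the first bound if $r(w)<U$ and the second otherwise. In both cases $z(w)h(w)\le z(\rho)d(w)$. By (6) and $g(w)\ge g(\rho)$,
$$(\log h)'(w)=\frac{g(w)p(w)}{h(w)}\ge\frac{g(\rho)}{z(\rho)}\,\frac{p(w)z(w)}{d(w)}=-\frac{M}{K-M}(\log p)'(w).$$
Integrating over $(u,\rho)$ and multiplying the $K-M$ probabilities proves (7). Since $M\ge1$, a winner cannot gain by raising its price. A loser who raises its price never sells.

*Step iii:* Consider a report $t\le u_1$. Its density jointly with being a winner is $g(t)$. Its density jointly with being a loser at $\rho>t$ is at most $r'(t)z(\rho)/d(\rho)$. Posting $p(t)$ contributes $g(t)p(t)=r'(t)$ to the payoff.

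A lower price $p(u)$, with $u\le u_1$, sells for a loser only if $\rho\le u$. By (6), it contributes at most
$$p(u)\,r'(t)\left(\frac1{p(t)}+\int_t^u\frac{z(\rho)}{d(\rho)}\,d\rho\right)=r'(t).$$
Prices below $p(u_1)$ satisfy the same bound. So following the report is optimal. Taking $\sigma=0$ proves (b).

*Step iv:* A primary that does not buy earns at most $U+\sigma$, because a buyer could imitate it. We show that it also earns at most $Um/(m-1)$.

A price below $p(u_1)$ earns at most $u_1p(u_1)\le U$. By (7), a price $p(u)$ with $V_0\le u\le u_1$ earns at most
$$up(u)+\int_u^{u_1}r'(w)\left(\frac{p(w)}{p(u)}\right)^{m-1}dw.$$
Let $\bar u=\max\{u,r^{-1}(U)\}$. The first term and the integral over $(u,\bar u)$ together are at most $U$. Above $\bar u$ we have $p(w)=U/w$. So the remainder is at most
$$\int_{\bar u}^\infty \frac Uw\left(\frac{\bar u}{w}\right)^{m-1}dw=\frac U{m-1}.$$
A buyer earns $U+\sigma-s=\min\{U+\sigma,\,Um/(m-1)\}$, so buying is optimal. ∎

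## IV. Impact of the Number of Primaries

### A. Goals

Suppose that channels are available independently w.p. $q\in(0,1)$, and that $M=m$ is fixed. The payoff $V_0$ vanishes once the expected surplus $qn-m$ is much larger than $\sqrt n$. We ask what surplus makes the payoff vanish under every technology.

### B. Main Result

**Theorem 2.** *If $(qn-m)/n^{2/3}\to\kappa\in(0,\infty)$, then*
$$\log V_0\sim-\frac{\kappa^2n^{1/3}}{2q(1-q)},\qquad V^*\to\exp\left(-\frac{\kappa^3}{6q^2(1-q)}\right).$$

*Discussion:* The bound $V^*$ is nondecreasing in $m$. Hence it tends to $0$ when the surplus is much larger than $n^{2/3}$, and to $1$ when the surplus is much smaller. Between $n^{1/2}$ and $n^{2/3}$, side information can move payoffs from the competitive level to the monopoly level.

**Example 1.** Let $n=1000$, $q=1/2$ and $m=450$. A normal approximation in (8) below gives $V_0\approx0.0008$ and $V^*\approx0.7$.

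*Proof.* Under $\hat{\mathbb P}$, $K-1$ is binomial with parameters $(n-1,q)$. Put $B_k=\hat{\mathbb P}(K\le k)$. Since $F=B_k$ on $[1-m/k,\,1-m/(k+1))$,
$$-\log V^*=\sum_{k=m}^{n-1}\frac{m}{k(k+1)}(-\log B_k). \tag{8}$$
Stirling's formula and unimodality give, uniformly for $m\le k\le qn+n^{2/3}$,
$$-\log B_k=\frac{((qn-k)^+)^2}{2nq(1-q)}+O(\log n).$$
Taking $k=m$ proves the first claim.

In this range the weights in (8) are $(1+o(1))/(qn)$, so the error terms total $O(n^{-1/3}\log n)$. Larger $k$ contribute $o(1)$, by Hoeffding's inequality and because the weights sum to at most $1$. The main term is
$$\frac{1+o(1)}{qn}\cdot\frac{(qn-m)^3}{6nq(1-q)},$$
which proves the second claim. ∎

## V. Impact of Independent Estimation Errors

### A. Goals

The sensor of Section III misleads exactly $K-M$ primaries, and we analyzed only one of its equilibria. The sensors in [1] err independently. We show that in large markets independent errors suffice, whichever symmetric NE is played.

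### B. Main Results

Partition the possible values of $(K,M)$ into *levels* $0,\dots,J$, with level $0$ equal to $\{K\le M\}$. Let $\mu_j>0$ be the $\hat{\mathbb P}$-probability of level $j$, and let $Q_j=\mu_0+\dots+\mu_j$. Choose error probabilities $\epsilon_j\in(0,1)$ for $j\ge1$, and put $\epsilon_0=0$. Define
$$A_0=a_0=\mu_0,\qquad A_j=\frac{A_{j-1}Q_j}{Q_{j-1}+\epsilon_j\mu_j},\qquad a_j=A_j-A_{j-1}>0.$$

**Definition 1.** At level $j$, the *undercounting sensor* reports $j$ w.p. $1-\epsilon_j$, and each $t<j$ w.p. $\epsilon_ja_t/A_{j-1}$. Every available primary receives its report for free, independently of the others given the level.

**Theorem 3.** *Suppose that $\mathbb P(\mathrm{Bin}(K-1,\epsilon_j)<K-M)\le\eta$ for every $(K,M)$ in every level $j\ge1$. Then a symmetric NE exists, and every symmetric NE satisfies*
$$U\ge(1-\eta)^J\prod_{j=1}^J\left(1+\frac{\epsilon_j\mu_j}{Q_{j-1}}\right)^{-1}. \tag{9}$$

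**Theorem 4.** *In each of the following settings there are undercounting sensors for which $U=V^*-o(1)$ as $n\to\infty$, uniformly over all symmetric NE.*

*(a) The setting of Theorem 2. Here a report is wrong only w.p. $O(n^{-1/3})$.*

*(b) $M\ge m_n$ with $m_n\to\infty$, and $F$ converges pointwise on $[0,1]$ to a continuous function that is positive at $0$.*

*Discussion:* In (a), an exact sensor gives a payoff of $\exp(-\Theta(n^{1/3}))$. A vanishing error probability raises it to the largest value that any technology can support. The reason is that enough competitors undercount and post high prices. A primary with a correct report can then sell just below those prices, and this argument passes from each level to the next.

### C. Proof of Theorem 3

We first bound the payoff (Steps i and ii), and then prove existence (Step iii).

*Step i:* Put $\gamma_j=Q_j/A_j$ and $b_j=\epsilon_j\mu_j/A_{j-1}$. The definitions give
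$$\gamma_0=1,\qquad\gamma_j=\gamma_{j-1}+b_j,\qquad a_j\gamma_j=(1-\epsilon_j)\mu_j. \tag{10}$$
Fix a symmetric NE. Let $W_l(x)$ be the probability that the price $x$ sells at level $l$. It is nonincreasing in $x$. By conditional independence, it does not depend on the primary's own report.

Posting $x$ after report $t$ contributes $a_txH_t(x)$ to the payoff, where
$$H_t(x)=\gamma_tW_t(x)+\sum_{l>t}b_lW_l(x).$$
Thus $U=\sum_ta_tu_t$, where $u_t=\sup_xxH_t(x)$. The price $1$ shows that $u_0\ge1$.

*Step ii:* We prove $u_j\ge(1-\eta)^j$ by induction; we may assume $\eta<1$. Let $\underline p$ be the lowest point in the supports of the prices used after reports below $j$. Suppose it belongs to report $t<j$. Put
$$\bar H=\gamma_j+\sum_{l>j}b_lW_l(\underline p).$$
For $x\ge\underline p$, (10) gives $H_t(x)\le\bar H$. Report $t$ has optimal prices $x\ge\underline p$ arbitrarily close to $\underline p$. Hence $u_t\le\underline p\bar H$, and in particular $\underline p>0$.

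Now let $x<\underline p$. At level $j$, at least $K-M$ competitors undercount w.p. at least $1-\eta$. They all post more than $x$, so $x$ sells. Therefore $H_j(x)\ge(1-\eta)\bar H$. Letting $x\uparrow\underline p$ gives
$$u_j\ge(1-\eta)\underline p\bar H\ge(1-\eta)u_t.$$
This completes the induction. Consequently $U\ge(1-\eta)^JA_J$, and $A_J$ equals the product in (9).

*Step iii:* We use the following result of Reny [13, Corollary 5.3]. A compact symmetric game has a symmetric mixed NE if two conditions hold. First, the payoff at symmetric mixed profiles is upper semicontinuous. Second, at each such profile a player can secure that payoff, up to any $\delta>0$, against all nearby symmetric play.

Here pure strategies lie in $[0,1]^{J+1}$. The symmetric payoff is proportional to the expected sum of the $\min\{K,M\}$ lowest prices, so it is continuous.

For the second condition, replace each own price $x$ by $(x-\delta)^+$, and count a sale only if fewer than $M$ competitors post at most the new price. This lower bound on the payoff is lower semicontinuous in the competitors' strategies. At the original profile it is at least the original payoff minus $\delta$. ∎

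### D. Proof of Theorem 4

By (9) and Theorem 1, it suffices to arrange $J\eta\to0$ and
$$\sum_j\epsilon_j\mu_j/Q_{j-1}\le-\log V^*+o(1).$$

(a) Take the level to be $j=(K-m)^+$. For $j\ge1$ let $\epsilon_j=j/(m+j)+n^{-2/5}$, which is below $1$ for large $n$. Hoeffding's inequality allows $\eta=\exp(-2mn^{-4/5})$, so $J\eta\to0$. The average error probability is at most $\hat{\mathbb E}Z+n^{-2/5}=O(n^{-1/3})$.

The ratio $\hat{\mathbb P}(K=k)/\hat{\mathbb P}(K=k-1)$ decreases in $k$. It tends to $1$ at $k=m-l$ for each fixed $l$. Hence $\max_j\mu_j/Q_{j-1}\to0$, and uniformly in $j$,
$$\mu_j/Q_{j-1}=(1+o(1))\log(Q_j/Q_{j-1}).$$
By (5), the required sum equals $(1+o(1))(-\log V^*-n^{-2/5}\log V_0)$. By Theorem 2, this is $-\log V^*+o(1)$.

(b) Fix $J$, and let level $j\ge1$ be $\{(j-1)/J<Z\le j/J\}$, omitting empty levels. Take $\epsilon_j=\min\{(j+1)/J,\,1-n^{-2}\}$. Since $K>m_n$ on these levels, Hoeffding's inequality allows $\eta\to0$ for $j\le J-2$. At the last two levels, all competitors undercount w.p. at least $1-1/n$.

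Let $F_\infty$ be the limit of $F$. As $n\to\infty$ and then $J\to\infty$, the required sum tends to
$$\int_0^1\frac{z\,dF_\infty(z)}{F_\infty(z)}=-\int_0^1\log F_\infty(z)\,dz.$$
This is also the limit of $-\log V^*$, by bounded convergence. Letting $J$ grow slowly enough with $n$ completes the proof. ∎

## VI. Generalization to Unequal Channel Qualities

### A. Goals

In [1, Section VII], secondaries rank channels by price minus a quality premium. If we treat this difference as the posted price, quality becomes a private cost. We ask how much side information can add when this cost is continuously distributed.

Primary $i$ knows its cost $\theta_i\in[0,1]\cup\{\infty\}$, where $\infty$ means unavailable. A sale at price $x$ earns it $x-\theta_i$. Sensing actions may depend on $\theta_i$, and reports may depend on all costs.

The costs are i.i.d., with distribution function $G$ and a bounded density $f$ on $[0,1]$. There are $m=\alpha n+O(1)$ secondaries, where $\alpha=G(c^*)$ for some $c^*\in(0,1)$. We assume that $f$ is Lipschitz near $c^*$ and that $f_0=f(c^*)>0$. Put $\tau=\sqrt{\alpha(1-\alpha)}/f_0$.

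The competitive price $C$ is the $(m+1)$-th lowest cost, capped at $1$. The competitive payoff per primary is
$$U_n^0=\frac1n\,\mathbb E\sum_i(C-\theta_i)^+.$$
This is the payoff in the standard equilibrium with complete information and, by revenue equivalence, in the one without side information.

### B. Main Result

**Theorem 5.** *Let $U_n^*$ be the supremum, over all technologies and all NE, of the total expected payoff divided by $n$. Then*
$$U_n^*-U_n^0\sim\frac{\alpha\tau}{2}\sqrt{\frac{\pi\log n}{n}}.$$
*This gain is attained asymptotically by free sensors, in equilibria where no primary posts less than its cost.*

*Discussion:* The market becomes competitive under every technology. Still, the gain exceeds the $n^{-1/2}$ fluctuations of $C$ by a factor of order $\sqrt{\log n}$. Roughly, a primary with margin $y$ tolerates a probability of losing proportional to $1/y$, and these tolerances sum to order $n\log n$. The proof is in the Appendix.

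Three questions remain open: the exact cost frontier for small demand, asymmetric equilibria in Theorem 3, and whether independent errors suffice in Theorem 5.

## Appendix: Proof of Theorem 5

Put $h=n^{-1/2}$, $\Lambda=\log(1/h)$ and $\lambda=\tau\sqrt{\Lambda/n}$. We must show that the largest gain is $(\sqrt{\pi/2}+o(1))\alpha\lambda$.

### A. Upper Bound

Fix an NE. Let $P$ be the $m$-th lowest posted price, or $1$ if fewer than $m$ prices are posted. Put $Q(x)=\mathbb P(P\ge x)$ and $T(x)=\mathbb E(P-x)^+$. All estimates are uniform over technologies and equilibria.

*Step i (a weighted deviation):* Define
$$N(x)=\#\{i:\theta_i\le x-h\},\qquad S(x)=\sum_{i:\,\theta_i\le x-h}\frac1{x-\theta_i}.$$
Let a primary with $\theta_i\le x-h$ cap its price at $x$ w.p. $h/(x-\theta_i)$. If $P\le x$, the cap does not hurt it. If $P>x$, it gains $x-\theta_i$ when it would not have sold, and otherwise loses at most $P-x$.

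At least $N(x)-m$ of these primaries do not sell. Summing the equilibrium conditions and taking limits from the left gives
$$\mathbb E[N(x)-m;\,P\ge x]\le\mathbb E[S(x)(P-x)^+].$$

The terms of $S(x)$ are at most $\sqrt n$, and its variance is $O(n^{3/2})$. Bernstein's inequality therefore gives $\mathbb P(S(x)>\mathbb ES(x)+n)\le e^{-\Omega(\sqrt n)}$.

For a binomial $N$ with variance $v$, we have $\log\mathbb Ee^{t(\mathbb EN-N)}\le vt^2/(2(1-t/3))$ for $0<t<3$. By Jensen's inequality, any event $B$ of probability $e^{-\ell}$ then satisfies $\mathbb E[\mathbb EN-N\mid B]\le\sqrt{2v\ell}+\ell$.

Thus, whenever $\ell=-\log Q(x)\le n^{1/4}$,
$$nG(x-h)-m-\sqrt{2v\ell}-\ell\le(\mathbb ES(x)+n)\frac{T(x)}{Q(x)}+1, \tag{11}$$
where $v=nG(x-h)(1-G(x-h))$.

*Step ii (prices far above $c^*$ are rare):* Fix a small $\eta>0$. For $x\in[c^*+\eta,1]$, the left side of (11) is $\Omega(n)$, while $\mathbb ES(x)=O(n\Lambda)$. Hence, on this whole interval,
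$$Q(x)\le O(\Lambda)T(x)+e^{-n^{1/4}}.$$
We have $T(x)=\int_x^1Q$. Gronwall's inequality gives $Q(c^*+\eta)\le n^{O(1)}e^{-n^{1/4}}$. For large $n$ this is less than $u_0=e^{-n^{1/5}}$.

*Step iii (integration):* Let $p(u)$ be the nonincreasing quantile function of $P$, and let $\bar p(u)=u^{-1}\int_0^up$. For $u\ge u_0$ and $x=p(u)$, we have $Q(x)\ge u$ and $T(x)=u(\bar p(u)-p(u))$. By Step ii, $x<c^*+\eta$.

Fix $\omega>1$. Take $\eta$ so small that $f$ and $G$ are nearly constant within $\eta$ of $c^*$. Then $\mathbb ES(x)$ is nearly $nf_0\Lambda$ there, and for large $n$, (11) yields
$$p(u)\le b(u)+\omega\Lambda(\bar p(u)-p(u)),\qquad b(u)=c^*+2h+\omega\tau\sqrt{\frac{2\log(1/u)}n}.$$
This inequality is immediate when $p(u)<c^*+h$.

Put $\beta=1/(1+\omega\Lambda)$. Since $p=\bar p+u\bar p'$, we obtain $(u^\beta\bar p)'\le\beta u^{\beta-1}b(u)$. Integrating from $u_0$ to $1$,
$$\mathbb EP\le u_0^\beta+c^*+2h+\omega\tau\sqrt{\frac{\pi}{2n\beta}}=c^*+(\omega^{3/2}+o(1))\sqrt{\pi/2}\,\lambda.$$

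More than m channels are available except with exponentially small probability. In that case the total payoff is at most $\sum_i(C-\theta_i)^++m(P-C)$. Since $\mathbb EC=c^*+O(h)$, letting $\omega\downarrow1$ proves the upper bound.

### B. Lower Bound

Let $\varphi$ be the standard normal density, and let $R(s)=\int_s^\infty\varphi\,/\varphi(s)$. The function $R$ decreases to $0$ and satisfies
$$R(0)=\sqrt{\pi/2},\qquad R'=sR-1,\qquad R(s)\ge1/(1+s^+).$$
Fix $\delta\in(0,1/4)$. Put $k(s)=((1-\delta)R(s)-\delta)^+$, and let $s_0>0$ be its first zero. Put
$$I=[-\Lambda^{-1/4},\,s_0+1],\qquad \gamma=\delta/(2s_0),\qquad w=n^{-2/3}.$$
For $s\in I$ with $s<s_0$,
$$1+k'(s)=\delta+(1-\delta)sR(s)\ge\delta+s^+k(s)-o(1). \tag{12}$$
All $o(1)$ terms below are uniform for fixed $\delta$.

*Step i (a good event):* Define $\xi=(C-c^*)/\lambda$ and $X=C+\lambda k(\xi)$. By (12), $X$ is increasing in $\xi$ on $I$, with slope at least $\delta\lambda/2$.

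Let $P$ now be the lowest cost that is at least $X$, and let $D$ count the costs in $[C,P)$. Call $i$ *eligible* if $\theta_i\le X-h$ and $\theta_i\ne C$. Let $S$ be the sum of $1/(X-\theta_i)$ over eligible primaries. Define
$$\mathcal G=\left\{\xi\in I,\quad P\le X+w,\quad \frac DS\le\frac\lambda\Lambda\,(k(\xi)+\gamma)\right\}.$$

By Stirling's formula and the Lipschitz assumption, $\xi$ has density $(1+o(1))\sqrt\Lambda\,\varphi(s\sqrt\Lambda)$ at $s\in I$. Conditioning on $\theta_i=\theta$ adds an atom at $C=\theta$. Elsewhere it multiplies the density by $m/(nG(C))$ or by $(n-m-1)/(n(1-G(C)))$. Both factors are $1+o(1)$.

Condition on $C$, with $\xi\in I$, and on $\theta_i\ne C$. The remaining costs below and above $C$ form two independent i.i.d. samples, each with intensity $(1+o(1))nf$. Consequently:

- $S$ has mean $(1+o(1))nf_0\Lambda$ and variance $O(n^{3/2})$.
- $D$ has mean $(1+o(1))nf_0\lambda k(\xi)+O(1)$ and variance $O(n\lambda)$.
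- $P>X+w$ has probability $e^{-\Omega(nw)}$.

By Chebyshev's inequality, $\mathcal G$ has conditional probability $1-o(1)$. Hence $\mathbb P(\mathcal G)\to1$ as well.

*Step ii (the sensor):* On $\mathcal G$, choose exactly $D$ eligible *losers*, so that $i$ is chosen w.p. $D/(S(X-\theta_i))$. These probabilities are $O(\Lambda^{-1/2})$ and sum to the integer $D$, so such a random choice exists. The other $m$ primaries with cost below $P$ are *winners*.

Each winner is told only $P$. A loser with cost $\theta$ is told a number drawn from the law of a winner's report at cost $\theta$, conditioned to exceed $P$. Step iii shows that this conditioning is possible. Both kinds of primary post their reports.

All other primaries are told the costs and the roles. Let $\Delta$ be the smaller of $1-P$ and the smallest winner's margin. The primary with cost $P$ posts uniformly on $(P,P+\Delta)$, as in [14]. The rest post $1$.

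Outside $\mathcal G$, the sensor announces this fact and all costs. The same prices are then used with $P=C$ and no losers. If at most $m$ channels are available, everyone posts $1$.

A primary with cost at least $P$ cannot profit, because $m$ winners post $P$. A winner who raises its price by $t$ earns at most $(P-\theta+t)(1-t/\Delta)^+\le P-\theta$. A loser who raises its price never sells. It remains to rule out price cuts on $\mathcal G$.

*Step iii (a hazard inequality):* Condition on $\theta_i=\theta$. Let $W_\theta(x)$ be the probability that $\mathcal G$ holds, $i$ is a winner and $P>x$. Let $l_\theta(x)$ be the density of $P$ jointly with $i$ being a loser. We claim that, for large $n$,
$$(x-\theta)\,l_\theta(x)\le W_\theta(x). \tag{13}$$

A loser at $P=x$ requires $\xi\in I$, $\xi<s_0$, $X\in[x-w,x]$ and $\theta\le X-h$. Let $s$ be one such value of $\xi$, and put $y=s\sqrt\Lambda$. All other such values lie within $O(w/\lambda)$ of $s$. Over this range, $\varphi(y)$, $1+k'$ and $k+\gamma$ change by factors $1+o(1)$. We use three estimates.

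- The density of $X$ is $(1+o(1))\sqrt\Lambda\,\varphi(y)/(\lambda(1+k'(s)))$.
- The conditional density of $P-X$ at $t\in[0,w]$ is at most $(1+o(1))nf_0e^{-(1-o(1))nf_0t}$. This bound integrates to $1+o(1)$.
- The probability of being chosen as a loser is at most $(1+o(1))\lambda(k(s)+\gamma)/(\Lambda(x-\theta))$, since $w=o(h)$.

Together they give
$$(x-\theta)l_\theta(x)\le(1+o(1))\frac{(k(s)+\gamma)\varphi(y)}{\sqrt\Lambda\,(1+k'(s))}.$$

On the other hand, if $\xi\in I$ exceeds $s$ by a sufficiently large multiple of $w/\lambda$, then $P\ge X>x$. By Steps i and ii, primary $i$ is then a winner on $\mathcal G$ with conditional probability $1-o(1)$. Hence
$$W_\theta(x)\ge(1-o(1))\varphi(y)R(y)\ge(1-o(1))\frac{\varphi(y)}{1+y^+}.$$
By (12), the ratio of the two sides of (13) is at most
$$(1+o(1))\frac{(k(s)+\gamma)(s^++\Lambda^{-1/2})}{1+k'(s)}\le\frac{s^+k(s)+\delta/2+o(1)}{s^+k(s)+\delta-o(1)}.$$
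This is below $1$ for large $n$, which proves (13).

*Step iv (price cuts):* Consider a primary with cost $\theta$ and report $x_1$ that posts $x\in(\theta,x_1)$. Give weight $1$ to its being a winner. By construction, being a loser with $P\in dx'$, where $x'<x_1$, then has weight $l_\theta(x')\,dx'/W_\theta(x')$.

As a loser it sells only if $P\ge x$. By (13), its payoff in these units is at most
$$(x-\theta)\left(1+\int_x^{x_1}\frac{dx'}{x'-\theta}\right)\le x_1-\theta.$$
The right side is the payoff from following the report. Hence the profile is an NE.

*Step v (the payoff):* Outside $\mathcal G$ the total payoff is competitive. On $\mathcal G$ it is at least
$$\sum_i(C-\theta_i)^++m(P-C)-\sum_{\text{losers}}(P-\theta_i).$$
Given the costs, the last sum has expectation at most $2nD/S=O(n\lambda/\Lambda)$. Moreover, $P-C\ge\lambda k(\xi)$, and $\xi\to0$ in probability.

The gain per primary is therefore at least $\alpha\lambda(k(0)-o(1))$. Since $k(0)\to\sqrt{\pi/2}$ as $\delta\downarrow0$, the theorem follows. ∎

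## References

[1] A. Ghosh, S. Sarkar and R. Berry, "The value of side information in the secondary spectrum markets," arXiv:1602.01154, 2016.

[2] G. S. Kasbekar and S. Sarkar, "Spectrum pricing games with bandwidth uncertainty and spatial reuse in cognitive radio networks," *Proc. ACM MobiHoc*, 2010.

[3] H. Fang and S. Morris, "Multidimensional private value auctions," *J. Economic Theory*, vol. 126, pp. 1–30, 2006.

[4] H. Āzacis and P. Vida, "Collusive communication schemes in a first-price auction," *Economic Theory*, vol. 58, pp. 125–160, 2015.

[5] D. Bergemann, B. Brooks and S. Morris, "Search, information, and prices," *J. Political Economy*, vol. 129, pp. 2275–2319, 2021.

[6] D. Bergemann, B. Brooks and S. Morris, "First-price auctions with general information structures: Implications for bidding and revenue," *Econometrica*, vol. 85, pp. 107–143, 2017.

[7] M. Feldman, B. Lucier and N. Nisan, "Correlated and coarse equilibria of single-item auctions," *Proc. WINE*, pp. 131–144, 2016.

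[8] L. Zhang, "Coarse revenue guarantee in first price auction and beyond," arXiv:2610.24901, 2026.

[9] A. Rubinstein, "The electronic mail game: Strategic behavior under 'almost common knowledge'," *American Economic Review*, vol. 79, pp. 385–391, 1989.

[10] D. Bergemann, B. Brooks and S. Morris, "Extremal information structures in the first price auction," Cowles Foundation Discussion Paper 1926, 2013.

[11] J. M. Swinkels, "Asymptotic efficiency for discriminatory private value auctions," *Review of Economic Studies*, vol. 66, pp. 509–528, 1999.

[12] J. Hartline, A. Shah and M. vonAllmen, "Robust analysis of first-price auctions with large supply," arXiv:2611.10294, 2026.

[13] P. J. Reny, "On the existence of pure and mixed strategy Nash equilibria in discontinuous games," *Econometrica*, vol. 67, pp. 1029–1056, 1999.

[14] A. Blume, "Bertrand without fudge," *Economics Letters*, vol. 78, pp. 167–168, 2003.
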